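\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\Rloc}[1]{\mathscr R_{#1}^{\mathrm{loc}}}
\newcommand{\Iloc}[1]{\mathbf I_{#1}^{\mathrm{loc}}}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\RR}{\mathbf R}
\newcommand{\Der}{\mathrm D}
\newcommand{\Jac}{\mathrm J}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{A short construction of the complex of locally integral chains with
coefficients in a complete normed commutative group}
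\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of U.\ Menne and C.\ Scharrer on the
boundary operator for locally integral chains with coefficients in a complete
normed commutative group. A single projection argument shows that the operator
is well defined, that it extends to limits in mass, and that it does not
enlarge supports. No tensor products, closure theorem, or flat chains are
needed. Their constancy theorem is then deduced without induction.
\end{abstract}

\paragraph{MSC-classes 2020} 49Q15.

\tableofcontents

\section{Introduction}

In this introduction, \emph{$m$ and $n$ are positive integers, $U$ is open in
$\RR^n$, and $G$ is a complete normed commutative group.}

\subsection{Overview}

A locally integral current $Q$ in $U$ and an element $g$ of $G$ determine a
locally rectifiable $G$ chain $Q \cdot g$, whose boundary ought to be
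$(\partial Q) \cdot g$. To turn this rule into a boundary operator, one has to
show that it is consistent under finite sums and under limits in local mass.
In other words, the closed group $\Gamma_m(U)$ generated by the pairs
\[
 (Q \cdot g, (\partial Q) \cdot g) \in \Rloc{m}(U,G) \times \Rloc{m-1}(U,G)
\]
has to be a graph over its first factor. This fact and the resulting rules for
supports, push forwards, products, and slices form the central theorem of U.\
Menne and C.\ Scharrer \cite[5.13]{MS}. We prove all eight of its statements,
in the same generality, in \ref{thm:main}.

The construction in \cite{MS} has two stages. Consistency under finite sums is
obtained from the injectivity of two homomorphisms of tensor products. This
uses the structure theorem for finitely generated commutative groups and the
closure theorem for rectifiable currents, see \cite[5.2--5.9]{MS}. Consistency
under limits is then obtained through six successive reductions, which include
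straightening a Lipschitz graph and localising at a density point.

We omit the first stage altogether and replace the second by a direct proof
that
\[
 \spt \|T\| \subset \spt \|S\| \quad \text{whenever $(S,T) \in \Gamma_m(U)$}.
\]
If this failed, there would be a compact set $K$ away from $S$ such that the
projection of $T \restrict K$ onto some $m-1$ dimensional plane is not zero.
However, the restrictions of $T$ to suitable small neighbourhoods of $K$ are
limits of sums of boundaries, and boundaries of $m$ dimensional currents
project to zero in such a plane. The argument never refers to the boundary of
a $G$ chain, so it can precede the definition of that boundary.

\subsection{Outline by section}

\subsubsection*{Preliminaries and rectifiable chains}

Section \ref{sec:prelim} states the area, coarea, and product formulae. In
Section \ref{sec:rect}, they are used to define the chains and operations
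occurring in the theorem and to estimate their weights.

\subsubsection*{Integral chains}

After recalling the boundary formulae for integral currents, we push forward
and cut members of $\Gamma_m(U)$ in \ref{lem:push} and \ref{lem:cut}. The
inclusion of supports is \ref{lem:support}, and the theorem follows.

\subsubsection*{Constancy theorem}

The other principal result on these chains, \cite[7.1]{MS}, is proved there by
an induction on dimension which alternates between cubes and submanifolds. We
deduce it in \ref{thm:constancy} by comparing a chain in $\RR^m$ with its
translates.

\subsection{Remarks}

\paragraph{Background} W.\ Fleming \cite{Fle66} introduced flat $G$ chains.
Their theory was advanced by B.\ White \cite{Whi99} and carried over to metric
spaces by T.\ De Pauw and R.\ Hardt \cite{DPH12,DPH14}. In that approach, the
boundary operator comes with the completion defining flat chains, and one has
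to show instead that rectifiable chains embed into this completion. We use no
result of that theory and no result of \cite{MS}.

\paragraph{Origin of the ideas} Taking the closure of a group of pairs is the
idea of \cite{MS}. So is the use, for the present purpose, of a projection
onto an $m-1$ dimensional plane, for which those authors credit
\cite[p.\,163]{Fle66} as inspiration. Detecting a chain by lower dimensional
data is also the theme of \cite{Whi99}. Slicing a rapidly convergent sequence
is a standard device, see for instance \cite[4.8]{MS}. What we add is that the
projection argument applies directly to the generating pairs, and that
shrinking neighbourhoods to a compact set makes the reductions unnecessary.
The translation argument in \ref{thm:constancy} is the familiar one for
functions of bounded variation. Earlier constancy theorems for general $G$ are
\cite[(7.2)]{Fle66} and \cite[6.3, 7.6]{DPH14}.

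\paragraph{Scope} Item numbers and comparisons refer to the arXiv version of
\cite{MS} from June 2022. We do not reprove its statements on tensor products,
which our proof does not need, nor its sections on classical coefficient
groups and flat chains.

\section{Notation}

We largely follow H.\ Federer \cite{Fed69}. From now on, $k$ and $m$ are
nonnegative integers, $n$ and $\nu$ are positive integers, and $U \subset
\RR^n$ and $V \subset \RR^\nu$ are open. The commutative group $G$ carries a
function $|\cdot|$ such that $|g-h|$ is a complete metric on $G$. We write
$f[A]$ for the image of a set and $\mathbf U(a,r)$ for an open ball, and we
abbreviate $\{x : u(x)>y\}$ to $\{u>y\}$. A map into $V$ is \emph{proper} if
the preimages of compact subsets of $V$ are compact. Chains and currents of
dimension $-1$ are zero by convention.

\section{Preliminaries} \label{sec:prelim}

\begin{miniremark} \label{carriers}
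An \emph{$m$ carrier} in $U$ is a Borel subset $M$ of $U$ which is covered by
countably many $m$ dimensional submanifolds of class $1$ of $\RR^n$. Thus, it
is countable if $m=0$ and empty if $m>n$. Every $\HH^m$ measurable, countably
$(\HH^m,m)$ rectifiable subset of $U$ is $\HH^m$ almost equal to a carrier.

At $\HH^m$ almost every point $x$ of a carrier $M$, there is a tangent plane,
along which a given locally Lipschitzian map $f$ has a derivative $\Der^M
f(x)$. For two carriers, these planes and derivatives agree almost everywhere
on the intersection. An \emph{orientation} of $M$ is a Borel field $\xi$ of
simple unit $m$ vectors associated almost everywhere with the tangent planes.
Orientations exist, and any two differ almost everywhere by a sign. See
\cite[3.2.19, 3.2.25, 3.2.29]{Fed69}.
\end{miniremark}

\begin{miniremark} \label{formulae}
Suppose $M$ is an $m$ carrier in $U$ and $w \geq 0$ is a Borel function on
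$M$. We use the following three results, see \cite[3.2.2,
3.2.20--3.2.23]{Fed69}.
\begin{enumerate}
\item \label{area} \emph{Area formula.} If $f : U \to V$ is locally
Lipschitzian and $\Jac^M f = \| \bigwedge_m \Der^M f \|$, then
\[
 \int_M w \, \Jac^M f \ud \HH^m
 = \int_V \sum_{x \in M \cap f^{-1}[\{z\}]} w(x) \ud \HH^m z.
\]
Moreover, there are an $m$ carrier $N$ in $V$ and disjoint compact subsets
$M_1, M_2, \ldots$ of $M$, each mapped injectively into $N$, such that $f[M
\setminus \bigcup_i M_i]$ is $\HH^m$ null and, for almost all $x \in \bigcup_i
M_i$, the image of $\Der^M f(x)$ is the tangent plane of $N$ at $f(x)$.
\item \label{coarea} \emph{Coarea formula.} If $m \geq 1$ and $u : U \to \RR$
is locally Lipschitzian, then, for $\LL^1$ almost all $y$, the set $M \cap
\{u=y\}$ is $\HH^{m-1}$ almost equal to an $m-1$ carrier $M_y$ contained in
it, whose tangent plane is almost everywhere $\ker \Der^M u$. Moreover,
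\[
 \int_M w \, |\Der^M u| \ud \HH^m
 = \int \! \int_{M_y} w \ud \HH^{m-1} \ud \LL^1 y.
\]
\item \label{productformula} \emph{Product formula.} If $N$ is a $k$ carrier
in $V$, then $N \times M$ is a $k+m$ carrier and $\HH^{k+m} \restrict (N
\times M) = (\HH^k \restrict N) \times (\HH^m \restrict M)$.
\end{enumerate}
\end{miniremark}

\section{Rectifiable chains} \label{sec:rect}

\begin{definition} \label{def:rect}
Suppose $M$ is an $m$ carrier in $U$ with orientation $\xi$, and $\theta : M
\to G$ is a Borel function with separable image such that
\[
 \|S\|(A) = \int_{A \cap M} |\theta| \ud \HH^m
\]
defines a Radon measure $\|S\|$ over $U$.

Then, $S = [M,\xi,\theta]$ is called a \emph{locally rectifiable $G$ chain}
with \emph{weight} $\|S\|$. Two triples define the same chain if they are
related by changes on $\HH^m$ null sets, by adding or deleting sets on which
$\theta = 0$, and by replacing $(\xi,\theta)$ with $(-\xi,-\theta)$ on Borel
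sets. The set of these chains is denoted by $\Rloc{m}(U,G)$. We say $S$ is
\emph{supported in $A$} if $\spt \|S\| \subset A$.
\end{definition}

\begin{miniremark} \label{group}
By \ref{carriers}, countably many chains can always be written on a common
oriented carrier. Adding the functions $\theta$ makes $\Rloc{m}(U,G)$ a
commutative group with $\|S+S'\| \leq \|S\|+\|S'\|$. We fix compact sets $K_1
\subset K_2 \subset \cdots$ in $U$ whose interiors cover $U$ and use the group
norm $\sum_{i=1}^\infty \inf \{ 2^{-i}, \|S\|(K_i) \}$. Hence, $S_j \to S$
means that $\|S_j-S\|(K) \to 0$ for all compact $K \subset U$. The group is
complete: along a rapidly Cauchy subsequence, the functions $\theta_j$
converge almost everywhere, and Fatou's lemma applies. The chains supported in
a given relatively closed set form a closed subgroup.

For a Borel set $A$, we let $S \restrict A = [M \cap A, \xi, \theta]$. This
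defines a continuous homomorphism, and $\|S \restrict A\| = \|S\| \restrict
A$.
\end{miniremark}

\begin{miniremark}[Push forward] \label{push}
Suppose $f : U \to V$ is locally Lipschitzian, $S = [M,\xi,\theta]$ with $M
\subset \spt \|S\|$, and $f | \spt \|S\|$ is proper. Take $N$ and $M_i$ as in
\ref{formulae}\,\eqref{area}, orient $N$ by $\eta$, and define signs
$\sigma(x)$ almost everywhere on $\bigcup_i M_i$ by
\[
 \big( {\textstyle\bigwedge_m} \Der^M f(x) \big) (\xi(x))
 = \sigma(x) \, \Jac^M f(x) \, \eta(f(x)).
\]
We let
\[
 f_\# S = [N,\eta,\vartheta], \quad \text{where} \quad
 \vartheta(z) = \sum_{x \in M \cap f^{-1}[\{z\}]} \sigma(x) \theta(x).
\]
By the area formula with $w = |\theta|$ and properness, the series converges
absolutely for $\HH^m$ almost all $z$. Each $M_i$ contributes at most one
term, a Borel function of $z$ with separable image. Thus $f_\# S \in
\Rloc{m}(V,G)$, and the choices made do not affect it. It is supported in
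$f[\spt \|S\|]$, and the area formula gives
\begin{equation} \label{eq:push}
 \|f_\# S\|(L) \leq \int_{f^{-1}[L]} \Jac^M f \ud \|S\|
 \quad \text{for Borel sets $L \subset V$},
\end{equation}
with equality if $f|M$ is injective. Consequently, \emph{if $C$ is relatively
closed in $U$ and $f|C$ is proper, then $f_\#$ is a continuous homomorphism on
the chains supported in $C$}. Indeed, additivity is seen on a common carrier
in $C$, and, for compact $L$, the set $C \cap f^{-1}[L]$ is compact, so that
$\Jac^M f$ is bounded on it independently of $M$.
\end{miniremark}

\begin{miniremark}[Cartesian product] \label{product}
For $R = [N,\eta,\vartheta] \in \Rloc{k}(V,\mathbf Z)$ and $S = [M,\xi,\theta]
\in \Rloc{m}(U,G)$, we define $R \times S \in \Rloc{k+m}(V \times U,G)$ by the
carrier $N \times M$, the orientation $\eta(z) \wedge \xi(x)$, and the
multiplicity $\vartheta(z)\theta(x)$ at $(z,x)$. By
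\ref{formulae}\,\eqref{productformula}, we have $\|R \times S\| \leq \|R\|
\times \|S\|$. Hence, $S \mapsto R \times S$ is a continuous homomorphism.
\end{miniremark}

\begin{miniremark}[Slicing] \label{slice}
Suppose $m \geq 1$, $S = [M,\xi,\theta]$, and $u : U \to \RR$ is locally
Lipschitzian. We orient the carriers $M_y$ of \ref{formulae}\,\eqref{coarea}
by requiring $\mathbf n \wedge \xi_y = \xi$, where $\mathbf n$ is the unit
vector opposite to the gradient of $u$ along $M$, and let
\[
 \langle S,u,y \rangle = [M_y,\xi_y,\theta].
\]
If $K \subset U$ is compact and $\lambda$ is a Lipschitz constant for $u$ near
$K$, the coarea formula gives
\begin{equation} \label{eq:slice}
 \int \| \langle S,u,y \rangle \|(K) \ud \LL^1 y \leq \lambda \, \|S\|(K).
\end{equation}
Thus, for $\LL^1$ almost all $y$, the slice is a member of $\Rloc{m-1}(U,G)$
supported in $\{u=y\} \cap \spt \|S\|$. Changing the triple representing $S$
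affects only a null set of $y$. Using a common carrier, we see that $\langle
S+S',u,y \rangle = \langle S,u,y \rangle + \langle S',u,y \rangle$ for almost
all $y$.
\end{miniremark}

\begin{miniremark} \label{times-g}
For $Q = [M,\xi,\theta] \in \Rloc{m}(U,\mathbf Z)$ and $g \in G$, we let $Q
\cdot g = [M,\xi,\theta g]$. This is additive in both variables, and $\|Q
\cdot g\| \leq |g| \, \|Q\|$. The formulae above involve only sums and integer
multiples of multiplicities, and an absolutely convergent series of integers
has finitely many nonzero terms. Therefore, whenever the operations on $Q$ are
defined,
\begin{gather*}
 (Q \cdot g) \restrict A = (Q \restrict A) \cdot g, \qquad
 f_\# (Q \cdot g) = (f_\# Q) \cdot g, \\
 R \times (Q \cdot g) = (R \times Q) \cdot g, \qquad
 \langle Q \cdot g,u,y \rangle = \langle Q,u,y \rangle \cdot g
 \quad \text{for almost all $y$}.
\end{gather*}
\end{miniremark}

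\begin{remark} \label{rem:dictionary}
These are the chains of \cite[4.5]{MS} in different notation; compare also
\cite[3.6]{DPH12}. In \cite{MS}, the chain $[M,\xi,\theta]$ is recorded as the
function mapping $x$ to the class of $(\xi(x),\theta(x))$ modulo simultaneous
change of sign. Conversely, such a function yields a triple once the set where
it is nonzero has been oriented. Weights, sums, and the operations are given
by the same pointwise formulae. We have oriented slices as boundaries of
superlevel sets, so that \ref{thm:main}\,\eqref{main:slice} reads as in
\cite{MS}. The slices of \cite[4.2.1, 4.3]{Fed69} are the negatives of ours;
with that convention, the slice term takes a minus sign.
\end{remark}

\section{Integral chains}

\begin{miniremark} \label{currents}
We identify $[M,\xi,\theta] \in \Rloc{m}(U,\mathbf Z)$ with the locally
rectifiable current $(\HH^m \restrict M) \wedge \theta\xi$. The operations of
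Section \ref{sec:rect} then become the classical ones, with the sign just
described, see \cite[4.1.8, 4.1.28, 4.1.30, 4.3.8]{Fed69}. The group
$\Iloc{m}(U)$ of locally integral currents consists of those locally
rectifiable currents whose boundary is locally rectifiable.

By its definition in \cite[4.1.24]{Fed69}, a compactly supported rectifiable
current is a limit in mass of Lipschitzian images of integral polyhedral
chains, hence of members of $\Iloc{m}(U)$. Apart from this, we need the
following facts on $Q \in \Iloc{m}(U)$, see \cite[4.1.7, 4.1.8, 4.1.14, 4.2.1,
4.3.4]{Fed69} or \cite[\S\S\,26--28]{Sim83}.
\begin{enumerate}
\item \label{cur:bdry} We have $\partial Q \in \Iloc{m-1}(U)$, $\partial
\partial Q = 0$, and $\spt \partial Q \subset \spt Q$.
\item \label{cur:push} If $f : U \to V$ is locally Lipschitzian and $f|\spt Q$
is proper, then $f_\# Q \in \Iloc{m}(V)$ and $\partial f_\# Q = f_\# \partial
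Q$.
\item \label{cur:product} If $R \in \Iloc{k}(V)$, then $R \times Q$ is locally
integral and $\partial (R \times Q) = (\partial R) \times Q + (-1)^k R \times
\partial Q$.
\item \label{cur:slice} If $m \geq 1$ and $u : U \to \RR$ is locally
Lipschitzian, then, for $\LL^1$ almost all $y$, the current $Q \restrict
\{u>y\}$ is locally integral with boundary $\langle Q,u,y \rangle + (\partial
Q) \restrict \{u>y\}$.
\end{enumerate}
A $G$ chain is called \emph{simple} if it is a finite sum $\sum_i Q_i \cdot
g_i$ with $Q_i \in \Iloc{m}(U)$ and $g_i \in G$.
\end{miniremark}

\begin{lemma} \label{lem:dense}
The simple chains are dense in $\Rloc{m}(U,G)$.
\end{lemma}

\begin{proof}
Suppose $S = [M,\xi,\theta]$, $K \subset U$ is compact, and $0<\epsilon<1$.
Take a sequence $g_i$ dense in the image of $\theta$, and partition $K \cap M
\cap \{\theta \neq 0\}$ into Borel sets $A_i$ on which $|\theta-g_i| <
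\epsilon |\theta|$. If $A_i$ is nonempty, then $|\theta| \geq |g_i|/2 > 0$ on
$A_i$. Hence $\HH^m(A_i)<\infty$, and $R_i = [A_i,\xi,1]$ is a compactly
supported rectifiable current. We have
\[
 \limsup_{j \to \infty} \Big\| S - \sum_{i=1}^j R_i \cdot g_i \Big\| (K)
 \leq \epsilon \, \|S\|(K),
\]
and each $R_i$ can be approximated in mass by members of $\Iloc{m}(U)$.
\end{proof}

\begin{definition} \label{def:gamma}
Suppose $A \subset U$. A \emph{generator in $A$} is a pair $(Q \cdot g,
(\partial Q) \cdot g)$ with $Q \in \Iloc{m}(U)$, $\spt Q \subset A$, and $g
\in G$.

We let $\Gamma_m(U,A)$ be the closure in $\Rloc{m}(U,G) \times
\Rloc{m-1}(U,G)$ of the group of finite sums of generators in $A$, and we
abbreviate $\Gamma_m(U) = \Gamma_m(U,U)$.
\end{definition}

\begin{lemma} \label{lem:push}
Suppose $f : U \to V$ is locally Lipschitzian, $C$ is relatively closed in
$U$, $f|C$ is proper, and $(S,T) \in \Gamma_m(U,C)$.

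Then, $(f_\# S, f_\# T) \in \Gamma_m(V,f[C])$.
\end{lemma}

\begin{proof}
The pairs of chains supported in $C$ form a closed group containing
$\Gamma_m(U,C)$. On it, $f_\#$ is a continuous homomorphism by \ref{push}. It
maps generators in $C$ to generators in $f[C]$ by \ref{times-g} and
\ref{currents}\,\eqref{cur:push}.
\end{proof}

\begin{lemma} \label{lem:cut}
Suppose $m \geq 1$, $u : U \to \RR$ is locally Lipschitzian, and $(S,T) \in
\Gamma_m(U)$.

Then, for $\LL^1$ almost all $y$, the pair
\[
 c_y(S,T) = \big( S \restrict \{u>y\}, \;
 \langle S,u,y \rangle + T \restrict \{u>y\} \big)
\]
belongs to $\Gamma_m(U,\{u \geq y\})$.
\end{lemma}

\begin{proof}
Choose finite sums of generators $(S_j,T_j) \to (S,T)$ with $\|S-S_j\|(K_j)
\leq 2^{-j}$. By \ref{times-g} and \ref{currents}\,\eqref{cur:slice}, for
almost all $y$, every $c_y(S_j,T_j)$ is a finite sum of generators in $\{u
\geq y\}$. By \eqref{eq:slice},
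\[
 \int \sum_{j=1}^\infty \| \langle S-S_j,u,y \rangle \|(K_i) \ud \LL^1 y
 < \infty \quad \text{for every $i$}.
\]
Hence, for almost all $y$, we have $\langle S_j,u,y \rangle \to \langle S,u,y
\rangle$ and thus $c_y(S_j,T_j) \to c_y(S,T)$.
\end{proof}

\begin{lemma} \label{lem:support}
Suppose $m \geq 1$ and $(S,T) \in \Gamma_m(U)$.

Then, $\spt \|T\| \subset \spt \|S\|$.
\end{lemma}

\begin{proof}
Assume $\|T\|(U \setminus \spt \|S\|) > 0$. A carrier of $T$ is covered by
countably many $m-1$ dimensional submanifolds of class $1$, which may be taken
so small that each is embedded into some $m-1$ dimensional vector subspace by
orthogonal projection. One of them contains a compact set $K \subset U
\setminus \spt \|S\|$ with $\|T\|(K)>0$. Let $P$ be the corresponding subspace
and $p : U \to \RR^n$ the projection onto $P$. (If $m=1$, then $K$ is a point
and $P = \{0\}$.) As $p$ is injective with positive Jacobian on that
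submanifold, the case of equality in \eqref{eq:push} gives
\[
 p_\# (T \restrict K) \neq 0.
\]

Let $W_r = \{x : \dist(x,K)<r\}$ and $C_r = \{x : \dist(x,K) \leq r\}$. For
small $r>0$, the compact set $C_r$ lies in $U \setminus \spt \|S\|$. Applying
\ref{lem:cut} with $u = -\dist(\cdot,K)$ and $y=-r$, and then \ref{lem:push},
we obtain
\[
 (0, T \restrict W_r) \in \Gamma_m(U,C_r), \qquad
 (0, p_\# (T \restrict W_r)) \in \Gamma_m(\RR^n,P)
\]
for almost all such $r$. Since $\HH^m(P) = 0$, the only member of
$\Iloc{m}(\RR^n)$ supported in $P$ is zero. Therefore $\Gamma_m(\RR^n,P)$ is
trivial and $p_\# (T \restrict W_r) = 0$. As $r \to 0$, the chains $T
\restrict W_r$ converge to $T \restrict K$ and are supported in a fixed
compact set. By \ref{push}, we conclude $p_\# (T \restrict K) = 0$, a
contradiction.
\end{proof}

\begin{theorem}[{U.\ Menne and C.\ Scharrer \cite[5.13]{MS}}]
\label{thm:main}
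Suppose $m$ is a nonnegative integer, $U$ is an open subset of $\RR^n$, and
$G$ is a complete normed commutative group.

Then, the following statements hold.
\begin{enumerate}
\item \label{main:graph} The only pair in $\Gamma_m(U)$ with first component
$0$ is $(0,0)$.
\end{enumerate}
Thus $\Gamma_m(U)$ is the graph of a homomorphism $\partial_G$. Its domain is
denoted by $\Iloc{m}(U,G)$ and is given the complete group norm of
$\Gamma_m(U)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item \label{main:dense} The group $\Iloc{m}(U,G)$ is dense in
$\Rloc{m}(U,G)$, and $\Iloc{0}(U,G) = \Rloc{0}(U,G)$.
\item \label{main:extension} The rule $\sum_i Q_i \cdot g_i \mapsto \sum_i
(\partial Q_i) \cdot g_i$ is well defined on the simple chains, these are
dense in $\Iloc{m}(U,G)$, and $\partial_G$ is the unique continuous map from
$\Iloc{m}(U,G)$ into $\Iloc{m-1}(U,G)$ extending the rule.
\end{enumerate}
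Moreover, every $S \in \Iloc{m}(U,G)$ has the following properties.
\begin{enumerate}
\setcounter{enumi}{3}
\item \label{main:complex} If $m \geq 2$, then $\partial_G \partial_G S = 0$.
\item \label{main:support} The chain $\partial_G S$ is supported in $\spt
\|S\|$.
\item \label{main:push} If $f : U \to V$ is locally Lipschitzian and $f|\spt
\|S\|$ is proper, then $f_\# S \in \Iloc{m}(V,G)$ and $\partial_G f_\# S =
f_\# \partial_G S$.
\item \label{main:product} If $R \in \Iloc{k}(V)$, then $R \times S \in
\Iloc{k+m}(V \times U,G)$ and
\[
 \partial_G (R \times S)
 = (\partial R) \times S + (-1)^k R \times \partial_G S,
\]
where the first summand is absent if $k=0$ and the second if $m=0$.
\item \label{main:slice} If $m \geq 1$ and $u : U \to \RR$ is locally
Lipschitzian, then, for $\LL^1$ almost all $y$, we have $S \restrict \{u>y\}
\in \Iloc{m}(U,G)$ and
\[
 \partial_G (S \restrict \{u>y\})
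 = \langle S,u,y \rangle + (\partial_G S) \restrict \{u>y\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Statements \eqref{main:graph} and \eqref{main:support} follow from
\ref{lem:support}, being trivial for $m=0$. Statement \eqref{main:dense}
follows from \ref{lem:dense}, and \eqref{main:slice} from \ref{lem:cut}.

For $m \geq 1$, the continuous homomorphism $(S,T) \mapsto (T,0)$ maps
generators to generators by \ref{currents}\,\eqref{cur:bdry}, hence maps
$\Gamma_m(U)$ into $\Gamma_{m-1}(U)$. This proves \eqref{main:complex} and the
continuity asserted in \eqref{main:extension}. The rest of
\eqref{main:extension} is contained in \eqref{main:graph} and \ref{def:gamma}.
Similarly, the continuous homomorphism
\[
 (S,T) \mapsto
 \big( R \times S, \; (\partial R) \times S + (-1)^k R \times T \big)
\]
maps generators to generators by \ref{times-g} and
\ref{currents}\,\eqref{cur:product}. This proves \eqref{main:product}.

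It remains to prove \eqref{main:push}, for which we may assume $m \geq 1$. Let
\[
 \alpha(x) = |x| + 1/\dist(x,\RR^n \setminus U) \quad \text{for $x \in U$},
\]
omitting the second term if $U = \RR^n$. This function is locally Lipschitzian
and its sets $\{\alpha \leq t\}$ are compact. Take a locally finite smooth
partition of unity $\phi_i$ on $V$ with compact supports. By properness,
$\alpha$ has an upper bound $b_i \in \RR$ on $f^{-1}[\spt \phi_i] \cap \spt
\|S\|$. Let
\[
 \psi = {\textstyle\sum_i} \, b_i \phi_i, \qquad u = \psi \circ f - \alpha.
\]
Then $u \geq 0$ on $\spt \|S\|$. Moreover, $f|\{u \geq y\}$ is proper for
every $y$, because, for compact $L \subset V$, the relatively closed set $\{u
\geq y\} \cap f^{-1}[L]$ lies in $\{\alpha \leq \sup \psi[L] - y\}$. By
\eqref{main:support}, we have $c_y(S,\partial_G S) = (S,\partial_G S)$ for
almost all $y<0$. So \ref{lem:cut} yields $(S,\partial_G S) \in
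\Gamma_m(U,\{u \geq y\})$ for some $y$, and \ref{lem:push} applies.
\end{proof}

\begin{remark}
For $m \geq 1$, the finite sums of generators are precisely the pairs
$(S,\partial_G S)$ with $S$ simple. Hence, $\Gamma_m(U)$ is the group defined
in \cite[5.11]{MS}. For $G = \mathbf Z$, one recovers $\Iloc{m}(U)$ with its
usual boundary, since local convergence in mass implies convergence as
currents.
\end{remark}

\section{Constancy theorem}

\begin{theorem}[{U.\ Menne and C.\ Scharrer \cite[7.1]{MS}}]
\label{thm:constancy}
Suppose $m \geq 1$, $M$ is a connected $m$ dimensional submanifold of class
$1$ of $U$ with continuous orientation $\zeta$, and $S \in \Iloc{m}(U,G)$.
Suppose also that $M$ meets $\spt \|S\|$ but not $\spt \|\partial_G S\|$, and
that $E = \spt \|S\| \setminus M$ is relatively closed in $U$.

Then, $Q = [M,\zeta,1]$ is a locally rectifiable current in $U$, and there is
a nonzero $g \in G$ such that $S - Q \cdot g$ is supported in $U \setminus M$.
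\end{theorem}

\begin{proof}
Write $S \restrict M = [M,\zeta,\theta]$ and fix $a \in M$. We first show that
$\theta$ is almost everywhere constant near $a$.

Choose a linear map $p : \RR^n \to \RR^m$ and $s>0$ such that $\mathbf U(a,s)$
lies in $U$ and meets neither $E$ nor $\spt \|\partial_G S\|$, and such that
$p$ maps $M \cap \mathbf U(a,s)$ diffeomorphically onto an open set,
preserving orientation. By \ref{thm:main}\,\eqref{main:slice} with $u(x) =
-|x-a|$, there is $0<r<s$ such that $S \restrict \mathbf U(a,r)$ belongs to
$\Iloc{m}(U,G)$ and has its boundary supported in $M \cap \{x : |x-a|=r\}$. By
\ref{thm:main}\,\eqref{main:push}, the compactly supported chain
\[
 T = p_\# (S \restrict \mathbf U(a,r))
 = [\RR^m, e_1 \wedge \cdots \wedge e_m, \vartheta]
\]
belongs to $\Iloc{m}(\RR^m,G)$, and $\spt \|\partial_G T\|$ misses some ball
$\mathbf U(p(a),3\delta)$. Here, $\vartheta \circ p = \theta$ on $M \cap
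\mathbf U(a,r)$.

For $v \in \RR^m$ with $|v|<2\delta$, let $h(t,x) = x+tv$, and let $I \in
\Iloc{1}(\RR)$ be the oriented interval from $0$ to $1$. The $m+1$ dimensional
chain $h_\#(I \times T)$ in $\RR^m$ is zero. Computing its boundary by
\ref{thm:main}\,\eqref{main:push}\,\eqref{main:product}, we find
\[
 [\RR^m, e_1 \wedge \cdots \wedge e_m, \vartheta(\cdot - v) - \vartheta]
 = h_\# ((\partial I) \times T) = h_\# (I \times \partial_G T).
\]
The last chain is supported within distance $|v|$ of $\spt \|\partial_G T\|$,
hence outside $B = \mathbf U(p(a),\delta)$. Thus $\vartheta(x-v) =
\vartheta(x)$ for almost all $x \in B$. By Fubini's theorem, some $x \in B$
satisfies this equation for almost all $v$ with $|v|<2\delta$. So $\vartheta$
is almost everywhere constant on $B$, and $\theta$ is so near $a$.

As $M$ is connected and its nonempty open subsets have positive $\HH^m$
measure, $\theta$ equals a single $g \in G$ almost everywhere on $M$. The
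chain $S - S \restrict M$ is supported in the relatively closed set $E$, which
misses $M$. Since $M$ meets $\spt \|S\|$, it follows that $g \neq 0$. Finally,
$|g| \, \HH^m \restrict M \leq \|S\|$ shows that $Q$ is a locally rectifiable
current, and $Q \cdot g = S \restrict M$.
\end{proof}

\end{document}
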